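\documentclass[10pt,oneside]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\A}{\mathfrak A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\bX}{\mathbf X}
\newcommand{\vt}{\vartheta}
\newcommand{\bvt}{\bar\vartheta}
\newcommand{\om}{\omega}
\newcommand{\ls}{\lesssim}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Global solutions without energy decay to the pressureless Euler-Navier-Stokes system}
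\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Small solutions of the pressureless Euler-Navier-Stokes system in $\R^3$ lose their energy at the rate $t^{-3/2}$, like Navier-Stokes flows of any size. We prove that without smallness the energy of the two-phase system need not tend to zero at all. For every mass $M>0$ and every velocity $V\neq0$, we construct smooth initial data and a global solution, with continuous fluid velocity and satisfying all convex entropy inequalities, in which the velocity of every particle converges to $V$. The particles form a $\delta$-shock on a closed surface, which shrinks so fast that the drag on it is integrable in time. The motion of this surface is strongly unstable, and we construct it from $t=+\infty$ in spaces of analytic functions with growing radius. We also show that concentration of the density is the only obstruction. For every finite-energy solution the fluid velocity tends to zero in $L^2$, and for integrable data the optimal rate holds as soon as $\|\rho(t)\|_{L^{3/2}}=o(t)$.
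\end{abstract}

\noindent\textbf{Key words:} Pressureless Euler-Navier-Stokes system, large-time behavior, large data, $\delta$-shock.\\
\textbf{2020 MR Subject Classification:} 35B40, 35Q35, 35L67, 76T15

\section{Introduction}
A cloud of particles with a single velocity at each point, immersed in a viscous incompressible fluid in $\R^3$, obeys the pressureless Euler-Navier-Stokes (E-NS) system
\begin{equation}\label{ENS}
\left\{\begin{aligned}
&\rho_t+\dv(\rho u)=0,\\
&(\rho u)_t+\dv(\rho u\otimes u)=-\rho(u-v),\\
&v_t+v\cdot\nabla v+\nabla P=\Delta v+\rho(u-v),\\
&\dv v=0,
\end{aligned}\right.
\end{equation}
with initial data
\begin{equation}\label{ID}
(\rho,u,v)|_{t=0}=(\rho_0,u_0,v_0).
\end{equation}
Here $\rho\ge0$ and $u$ are the density and velocity of the particles, and $v$ and $P$ are the velocity and pressure of the fluid. Smooth solutions conserve the mass $M=\int d\rho$ and satisfy $E'+2D=0$, where
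\[
E(t)=\int|u|^2\,d\rho+\|v\|_{L^2}^2,\qquad D(t)=\int|u-v|^2\,d\rho+\|\nabla v\|_{L^2}^2 .
\]
Drag pulls $u$ towards $v$ and viscosity damps $v$, so one expects both phases to come to rest. When $\rho=0$ this is true for data of any size. By the work of Schonbek \cite{S85,S91} and Wiegner \cite{W}, $\|v(t)\|_{L^2}\le C(1+t)^{-3/4}$ for $v_0\in L^1\cap L^2$, and there are lower bounds for suitable data. We ask whether this large-data theory survives in the presence of particles.

For small data it does. After the work of Ha, Kang and Kwon \cite{HKK} on a periodic model, global classical solutions in the whole space were constructed by Choi and Jung \cite{CJ}. The decay rate of the heat equation was obtained by Choi, Jung and Kim \cite{CJK} and by Huang, Tang and Zou \cite{HTZ}. Lemari\'e \cite{L} treated critical regularity, and Danchin \cite{D26} allowed large bounded densities, with velocities small in terms of the density. For the parent Vlasov-Navier-Stokes system, decay of large solutions is known under an a priori bound on the density \cite{CK,HK}, and this bound has been verified for small data \cite{HMM,HK,D24}. Danchin and Shou \cite{DS} proved decay for large data on the two-dimensional torus, using the Trudinger inequality. In the three-dimensional results just quoted, a bound on the density is either assumed or deduced from smallness.

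We show that the answer for \eqref{ENS} is negative. Large solutions of pressureless equations develop $\delta$-shocks \cite{ERS,HW}, so the density must be allowed to be a measure. We call $(\rho,u,v)$ a \emph{finite-energy solution} if the following conditions hold.
\begin{itemize}
\item $\rho(t)$ is a nonnegative measure of mass $M$, and $\rho$ and $\rho u$ are weakly continuous in time. Moreover $v\in C_w([0,\infty);L^2)$ and $\nabla v\in L^2(\R_+\times\R^3)$.
\item For a.e.\ $t$, $\rho(t)$ gives no mass to sets of zero capacity, so that $v(t)$ is defined $\rho(t)$-a.e.
\item \eqref{ENS}-\eqref{ID} holds in the sense of distributions. For $s=0$ and for a.e.\ $s>0$, and for all $t\ge s$,
\begin{equation}\label{EI}
E(t)+2\int_s^tD\le E(s),\qquad
\|v(t)\|_{L^2}^2+2\int_s^t\|\nabla v\|_{L^2}^2\le\|v(s)\|_{L^2}^2+2\int_s^t\!\!\int(u-v)\cdot v\,d\rho .
\end{equation}
\end{itemize}
Our main result is the following.

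\begin{thm}\label{Th1}
Let $M>0$, $V\in\R^3\setminus\{0\}$ and $\varepsilon>0$. There exist initial data
\[
0\le\rho_0\in C_c^\infty,\quad u_0\in C_c^\infty,\quad v_0\in H^\infty\cap L^1,\qquad \dv v_0=0,\quad \|\rho_0\|_{L^1}=M,\quad \|v_0\|_{L^2}\le\varepsilon,
\]
a time $T_*>0$, and a global finite-energy solution of \eqref{ENS}-\eqref{ID} with the following properties.

{\rm(1)} The solution is classical on $[0,T_*)$. For $t\ge T_*$, $\rho(t)$ has a positive analytic surface density on an embedded analytic sphere, whose diameter is comparable to $e^{-t}$. The velocity $v$ is continuous on $[0,\infty)\times\R^3$. For every convex $S\in C^1(\R^3)$,
\begin{equation}\label{entropy}
\partial_t\big(\rho S(u)\big)+\dv\big(\rho S(u)u\big)\le\rho\,\nabla S(u)\cdot(v-u).
\end{equation}

{\rm(2)} For all $t\ge0$ we have $|u(t)-V|\le\varepsilon e^{-t}$ on $\supp\rho(t)$, and
\begin{equation}\label{nodecay}
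\lim_{t\to\infty}E(t)=M|V|^2>0,\qquad\liminf_{t\to\infty}\|v(t)\|_{L^\infty}\ge|V|,\qquad\|v(t)\|_{L^2}\le C(1+t)^{-\frac34}.
\end{equation}
\end{thm}

The second result, which is much easier, says that only concentration of the density can prevent decay. Set
\[
\Lambda(t)=\sup\Big\{\int\phi^2\,d\rho(t):\ \phi\in C_c^\infty(\R^3),\ \|\nabla\phi\|_{L^2}=1\Big\}.
\]
By the Sobolev inequality, $\Lambda(t)\le C\|\rho(t)\|_{L^{3/2}}$. In Theorem \ref{Th1}, $\Lambda(t)$ is finite and comparable to $e^t$.

\begin{thm}\label{Th2}
Let $(\rho,u,v)$ be any finite-energy solution.

{\rm(1)} $\|v(t)\|_{L^2}\to0$ as $t\to\infty$. If $\int_0^\infty(1+\Lambda(t))^{-1}dt=\infty$, then $E(t)\to0$.

{\rm(2)} If $v_0\in L^1$ and $\Lambda(t)=o(t)$, then, with an absolute constant $c>0$,
\begin{equation}\label{optimal}
E(t)\le C(1+t)^{-\frac32},\qquad\liminf_{t\to\infty}\,t^{\frac34}\|v(t)\|_{L^2}\ge c\,\Big|\int u_0\,d\rho_0\Big| .
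\end{equation}
\end{thm}

\begin{rem}
In Theorem \ref{Th1} the mass, the energy and the fraction of the energy that is ever dissipated can all be arbitrarily small. The large quantities are $\|\rho_0\|_{L^\infty}$ and $\|\nabla u_0\|_{L^\infty}$. No point mass appears at any finite time, and the drag law holds along every particle path.
\end{rem}

\begin{rem}
For $t\ge T_*$ no particles collide, so $f=\rho\otimes\delta_u$ is also a measure solution of the Vlasov-Navier-Stokes system whose energy does not decay. We do not settle the decay problem for bounded distribution functions, nor for solutions of \eqref{ENS} that stay classical for all time. Our data contain vacuum, and we make no claim of uniqueness after $T_*$.
\end{rem}

\begin{rem}
The lower bound in the arXiv version of \cite{HTZ} assumes $\inf_{|\xi|\le1}|\hat v_0(\xi)|>0$. A divergence-free field in $L^1$ has $\hat v_0(0)=0$ and cannot satisfy this. By \eqref{optimal}, the exponent $3/4$ is nevertheless optimal, because of the momentum of the particles.
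\end{rem}

We now describe the proof of Theorem \ref{Th1}. Neglect for a moment the inertia of the fluid, and spread the mass uniformly over a sphere with center $c(t)$ and radius $R(t)$. Since a translating sphere has uniform Stokes traction, a uniform force produces a velocity that is constant on the sphere. A uniform radial force only produces a jump in the pressure. Hence the sphere is an exact solution provided that
\begin{equation}\label{toy}
R''+R'=0,\qquad c''=-\frac{6\pi R}{M+6\pi R}\,c'.
\end{equation}
For $R=e^{-t}$ the friction coefficient is integrable, and $c'$ has a nonzero limit.

The inertia of the fluid deforms the sphere, and three difficulties arise. First, deformations of spherical-harmonic degree $l$ can grow at a rate of order $\sqrt l$. We therefore solve for the shape backward from $t=+\infty$ with weights $e^{\nu lt}$, as Duchon and Robert \cite{DR} did for vortex sheets. This works because the linearized effect of the oncoming flow \emph{lowers} the degree (Lemma \ref{sphere}). Second, the fluid remembers earlier times, when the surface was less analytic. We recover the growing radius of analyticity by means of complex rotations whose angle depends on the distance to the center. This is a variant of Angenent's parameter trick \cite{An}. Third, the same memory makes the equation for the acceleration a singularly perturbed Volterra equation, which we invert by a positivity argument. Finally, the $\delta$-shock is produced by the collapse of a thin smooth layer, which is built into the same fixed point.

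Section \ref{Sec2} contains notation and lemmas on Stokes potentials. Theorem \ref{Th1} is proved in Section \ref{Sec3} and Theorem \ref{Th2} in Section \ref{Sec4}.

\section{Preliminaries}\label{Sec2}
\subsection{Notations}
Fix $M$, $V$, $\delta=10^{-3}$ and a transcendental number $\nu\in(0,10^{-5})$. We work on $t\ge t_0$, where $t_0\ge1/\nu$ is large, and shift time at the end. Put
\[
R=R(t)=e^{-t},\qquad R_0=R(t_0),\qquad\mu(t)=R(t)/M,\qquad T(t)=\tfrac12e^{2t}.
\]
The \emph{fast time} $T$ satisfies $\partial_T=R^2\partial_t$. In Sections \ref{Sec2} and \ref{Sec3}, the constants in $\ls$ and $\approx$ depend on $M,V,\nu$ but not on $t_0$. Products of up to $100$ factors $R^{-\nu}$ are bounded by $R^{-\delta}$ without comment. For $\vt>0$ we write $\bvt=\min(1,\vt)$. The dot product on $\C^3$ is bilinear.

Let $\sigma$ be the uniform probability measure on $\Sp$, and let $\Omega_i$ be the components of $\om\times\nabla$. For $f$ on $\Sp$ let $f_l$ be its component of degree $l$, taken in Cartesian coordinates if $f$ is a vector. Set
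\begin{equation}\label{norm}
\|f\|_{t,n}^2=\sum_{l\ge0}(1+l)^{2n-\frac12}e^{2\nu lt}\|f_l\|_{L^2(\sigma)}^2 .
\end{equation}
These norms increase with $t$, and $\|f-\int f\,d\sigma\|_{t,3}\approx\sum_i\|\Omega_if\|_{t,2}$.

The space $\cV_l$ of vector harmonics of degree $l$ is the orthogonal sum of
\[
\cV_l^+=\{\nabla p_{l+1}\},\qquad\cV_l^0=\{x\times\nabla p_l\},\qquad\cV_l^-=\Big\{xp_{l-1}-\frac{|x|^2\nabla p_{l-1}}{2l-1}\Big\},
\]
where $p_l$ ranges over homogeneous harmonic polynomials of degree $l$. Operators that commute with rotations preserve $\cH_j=\cV_{j-1}^+\oplus\cV_j^0\oplus\cV_{j+1}^-$. Using the decomposition in $j$ instead of $l$ changes \eqref{norm} by at most a factor $CR^{-\nu}$. Let $\Pi_j$ be the projection on $\cH_j$. Note that $\cH_0=\C\om$, and put $\Pi^\perp=I-\Pi_0$.

With $\Gamma$ the heat kernel, the unsteady and steady Stokes kernels are
\[
K(\tau,x)=\Gamma(\tau,x)I+\int_\tau^\infty\nabla^2\Gamma(\tau',x)\,d\tau',\qquad G(x)=\int_0^\infty K(\tau,x)\,d\tau=\frac1{8\pi}(I\Delta-\nabla^2)|x| .
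\]
For $\xi:\Sp\to\C^3$ small in $C^1$, and with $d\sigma'=d\sigma(\om')$, define
\[
\cS_\xi f(\om)=\int G\big(\om+\xi(\om)-\om'-\xi(\om')\big)f(\om')\,d\sigma',\qquad k(\vt)f(\om)=\int K(\vt,\om-\om')f(\om')\,d\sigma' .
\]
Then $\cS:=\cS_0=\int_0^\infty k(\vt)\,d\vt$. The vector $N(\xi)=\operatorname{cof}(I+\nabla\xi)\,\om$ involves only tangential derivatives. For real $\xi$ it is the outer normal of the deformed sphere times the area factor.

Fix a smooth cutoff $\kappa$, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. We set
\begin{equation}\label{defK}
\kappa_{t,s}=\kappa\Big(\frac{t-s}{R(t)^{4/3}}\Big),\qquad\cK f(t)=\int_{s<t}\kappa_{t,s}\,k\big(T(t)-T(s)\big)f(s)\,dT(s).
\end{equation}
On the support of $\kappa_{t,s}$ we have $T(t)-T(s)\approx(t-s)/R^2\le R^{-2/3}$.

\subsection{Auxiliary lemmas}
\begin{lem}\label{oseen}
Let $Z\in\C^3$, $d\ge0$, $\tau>0$ and $A\ge1$ satisfy $\operatorname{Re}Z\cdot Z\ge\frac14d^2-C\tau$ and $|Z|\le CA(d+\sqrt\tau)$. Then
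\[
|\partial_\tau^i\nabla^nK(\tau,Z)|\ls A^{n+2i+2}(d+\sqrt\tau)^{-3-n-2i}.
\]
\end{lem}
\begin{proof}
For $\tau'\ge\tau$ we have
\[
|\nabla^n\Gamma(\tau',Z)|\ls\tau'^{-\frac{3+n}2}\big(1+|Z|/\sqrt{\tau'}\big)^ne^{-d^2/(16\tau')}\ls A^n(d+\sqrt{\tau'})^{-3-n}.
\]
Insert this in the formula for $K$ and use $\partial_\tau K=\Delta K$.
\end{proof}

The eigenvalues in the next lemma are classical; see for instance \cite{CV}. Part (2) is the structural fact on which the construction rests.

\begin{lem}\label{sphere}
{\rm(1)} On $\cV_l^+,\cV_l^0,\cV_l^-$ the operator $4\pi\cS$ is multiplication by
\[
\frac{l+2}{(2l+1)(2l+3)},\qquad\frac1{2l+1},\qquad\frac{l-1}{(2l-1)(2l+1)},
\]
respectively. In particular $\cS\alpha=\alpha/(6\pi)$ for constant vectors $\alpha$, $\cS\om=0$, and $\cS\approx1/j$ on $\cH_j$ for $j\ge1$.

{\rm(2)} For constant $\alpha$, the operator $C_\alpha\xi=\frac d{d\theta}\cS_{\theta\xi}\alpha|_{\theta=0}$ maps $\cV_l$ into $\cV_{l-1}\oplus\cV_{l-3}$, with $L^2$ norm at most $C|\alpha|$. Moreover $\Pi_0C_\alpha=0$.

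{\rm(3)} $\frac d{d\theta}\cS_{\theta\xi}\om|_{\theta=0}=-\cS N'\xi$, where $N'$ is multiplication by $-l$, $1$, $l+1$ on $\cV_l^+,\cV_l^0,\cV_l^-$.
\end{lem}
\begin{proof}
Identify $f\in\cV_l$ with a harmonic polynomial. For $|x|\le1$,
\[
\int|x-\om'|f(\om')\,d\sigma'=\frac1{2l+1}\Big(\frac{|x|^2}{2l+3}-\frac1{2l-1}\Big)f(x).
\]
Applying $(I\Delta-\nabla\dv)/(8\pi)$ on each of the three subspaces gives (1), together with
\begin{equation}\label{inside}
\int G(x-\om')f(\om')\,d\sigma'=(\cS f)(x)+\frac{(1-|x|^2)\nabla\dv f(x)}{8\pi(4l^2-1)}=:U_f(x),\qquad|x|\le1 .
\end{equation}

By dominated convergence, $C_\alpha\xi(\om)$ is the limit, as $x\to\om$ radially from inside, of
\[
\sum_i\int\partial_iG(x-\om')\alpha\,\big(\xi_i(\om)-\xi_i(\om')\big)\,d\sigma' .
\]
The term with $\xi_i(\om)$ vanishes because $U_\alpha$ is constant. Hence $C_\alpha\xi=-\sum_i\partial_iU_{\alpha\xi_i}$ on $\Sp$. This is the trace of a divergence-free field, so $\Pi_0C_\alpha=0$. On $\Sp$,
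\[
\partial_iU_f=\partial_i\cS f-\frac{x_i\nabla\dv f}{4\pi(4l^2-1)} .
\]
This contains only the degrees $l-1$ and $l-3$. Each derivative of a harmonic polynomial costs a factor $Cl$ in $L^2(\sigma)$, so (2) follows.

Since $G$ is divergence-free, $\cS_\xi N(\xi)=0$. Differentiating gives the formula in (3) with $(N'\xi)_i=\om_i\dv\xi-\om\cdot\partial_i\xi$, for any extension of $\xi$. The eigenvalues follow by using the divergence-free extensions $\nabla p_{l+1}$, $x\times\nabla p_l$ and $\nabla(|x|^{1-2l}p_{l-1})$.
\end{proof}

We next express the norm $\|\cdot\|_{t,2}$ in a form suited to pointwise kernel estimates. Let $B=\{q\in\R^3:|q|<\pi\}$. Let $\A$ be the space of bounded holomorphic maps from the disc $\{|\zeta|<\nu\}$ to $H^2(B)$. It is a Banach algebra of bounded functions of $(q,\zeta)$. Write $q\times$ for the matrix of $y\mapsto q\times y$, and for $r>0$ put
\[
\gamma(r)=\exp\Big(\big(1-\tfrac\nu\pi\log_+\tfrac r2\big)_+\,q\times\Big)\exp\Big(\zeta\log_+\tfrac2r\ e_3\times\Big),\qquad A(r)=\max(1,2/r)^\nu .
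\]
This is a complex orthogonal matrix, and a rotation when $\zeta$ is real. It equals $I$ for $r\ge2e^{\pi/\nu}$, and
\begin{equation}\label{gauge}
|\gamma^{\pm1}|\le A(r),\qquad r|\gamma^{-1}\gamma'|\le\nu,\qquad\|\gamma\|_\A+r\|\gamma'\|_\A\ls A(r).
\end{equation}
Let $r(t,y)=\max(|y|,2R(t))$. The \emph{lift} of a function $f(t,y)$ on $\R^3$, or $f(t,\om)$ on $\Sp$, is
\[
f^\sharp(t,y)=f\big(t,\gamma(r(t,y))y\big),\qquad f^\sharp(t,\om)=f\big(t,\gamma(2R)\om\big)=f\big(t,e^{q\times}e^{\zeta te_3\times}\om\big).
\]
These formulas are meant for real $\zeta$. Writing $\|f^\sharp\|_\A<\infty$ includes the assertion that they extend holomorphically. Lifts respect products. For real $\zeta$ the map $y\mapsto\gamma(r(t,y))y$ rotates each sphere centered at the origin. \emph{Hence an integral in $dy'$ or $d\sigma'$ can be lifted by lifting its integrand in all variables.}

\begin{lem}\label{lift}
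For $f$ on $\Sp$ we have $\sup_\om\|f^\sharp(t,\om)\|_\A\approx\|f\|_{t,2}$, and
\[
\|\nabla_\om f^\sharp\|_\A\ls R^{-\nu}\|f\|_{t,3},\qquad\|\partial_tf^\sharp\|_\A\ls\|\partial_tf\|_{t,2}+\|f\|_{t,3}.
\]
\end{lem}
\begin{proof}
Let $P_l$ be the Legendre polynomials. Schur orthogonality and analytic continuation give
\begin{equation}\label{schur}
\int_{SO(3)}|f(gx)|^2\,dg=\sum_lP_l(|x|^2)\|f_l\|_{L^2(\sigma)}^2\qquad(x\in\C^3,\ x\cdot x=1).
\end{equation}
The function $g\mapsto f_l(gx)$ is an eigenfunction of the Laplacian of $SO(3)$ with eigenvalue $-l(l+1)$. The map $q\mapsto e^{q\times}$ identifies $H^2(SO(3))$ with a closed subspace of $H^2(B)$. For $x=e^{\zeta te_3\times}\om$ we have $|x|^2\le\cosh(2t\operatorname{Im}\zeta)$, with equality if $\om\perp e_3$. Finally,
\[
P_l(\cosh2a)=\sum_{i=0}^lc_ic_{l-i}e^{2(l-2i)a},\qquad c_i=4^{-i}\tbinom{2i}i\approx(1+i)^{-\frac12}.
\]
This increases with $a\geq0$ and is comparable to $(1+l)^{-1/2}e^{2la}$ for $a\ge1$. The equivalence of norms follows for polynomials, and hence whenever $\|f\|_{t,2}<\infty$. Conversely, if $f^\sharp\in\A$, its projection on the $l$-th eigenspace is $f_l^\sharp$ for real $\zeta$, and so for all $\zeta$. Thus $\|f\|_{t,2}<\infty$.

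By the chain rule, $\nabla_\om f^\sharp$ and $\partial_tf^\sharp-(\partial_tf)^\sharp$ are combinations of the $(\Omega_if)^\sharp$, with coefficients of size $R^{-\nu}$ and $1$ in $\A$, respectively.
\end{proof}

\begin{lem}\label{kdecay}
For $i=0,1$, the norm of $\partial_\vt^ik(\vt)$ on $\cH_j$ is at most $C\vt^{-\frac12-i}(1+\vt)^{-1}e^{-j\sqrt{\bvt}}$. Consequently, if $b\ge0$ and $0\le\nu(t-s)\le\frac14\sqrt{\bvt}$, then
\begin{equation}\label{ksmooth}
\|\partial_\vt^ik(\vt)f\|_{t,n+b}\ls R^{-2\nu}\,\bvt^{-\frac b2}\vt^{-\frac12-i}(1+\vt)^{-1}\|f\|_{s,n}.
\end{equation}
\end{lem}
\begin{proof}
Take $a=2\sqrt{\bvt}$ and $x=e^{\mathrm iae_3\times}e_1$, so that $|x-e_1|\ls\sqrt\vt$. We have
\[
(kf)(gx)=\int K\big(\vt,g(x-\om')\big)f(g\om')\,d\sigma' .
\]
By Minkowski's inequality and Lemma \ref{oseen}, its norm in $L^2(dg)$ is at most
\[
C\|f\|_{L^2}\int\big(|e_1-\om'|+\sqrt\vt\big)^{-3}d\sigma'\ls\vt^{-\frac12}(1+\vt)^{-1}\|f\|_{L^2}.
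\]
On the other hand,
\[
P_l(\cosh2a)=\frac1\pi\int_0^\pi(\cosh2a+\sinh2a\cos\theta)^l\,d\theta\ge\tfrac13e^{la},
\]
as one sees by keeping only $\theta\le\pi/3$. Now use \eqref{schur}. The case $i=1$ is the same.
\end{proof}

\begin{lem}[Earle-Hamilton \cite{EH}]\label{EHlem}
A holomorphic map from an open ball of a complex Banach space into a smaller concentric ball has a unique fixed point, and the iterates of any point converge to it.
\end{lem}
In particular, if such a map depends holomorphically on parameters, then so does its fixed point.

\section{Global solutions without energy decay}\label{Sec3}
Particle paths solve $X_{tt}+X_t=v(t,X)$, and they exert on the fluid the force $-X_{tt}$ per unit mass. We look for a surface carrying the mass $M\,d\sigma$ in the form
\begin{equation}\label{ansatz}
X(t,\om)=c(t)+R(t)\big(\om+\xi(t,\om)\big),\qquad c(t)=tV+\int_t^\infty(s-t)R(s)\alpha(s)\,ds .
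\end{equation}
In view of \eqref{toy}, $\alpha$ will be close to $\alpha_*=-6\pi V/M$. With $\eta=(\partial_t-1)^2\xi$,
\begin{equation}\label{acc}
X_{tt}=R(\alpha+\om+\eta),\qquad X_{tt}+X_t=c''+c'+R(\eta+\xi_t-\xi).
\end{equation}

\subsection{Two linear problems}
To leading order the shape will satisfy $\eta=\cL\xi$, where
\[
\cL\xi=\Pi^\perp N'\xi-\cS^{-1}C_{\alpha(t)}\xi-\Pi_0(\xi_t-\xi).
\]
Here $\cS^{-1}$ is the inverse of $\cS$ on the range of $\Pi^\perp$.

\begin{prop}\label{slow}
Suppose $|\alpha-\alpha_*|<1$ and $\|\beta(t)\|_{t,2}\le R^{3/5}$ for $t\ge t_0$. Then the equation
\begin{equation}\label{sloweq}
(\partial_t-1)^2\xi=\cL\xi+\beta
\end{equation}
has a solution, holomorphic in $(\alpha,\beta)$ and real for real data, such that
\begin{equation}\label{xibound}
\|\xi\|_{t,7/2}+\|\xi_t\|_{t,5/2}+\|\xi_{tt}\|_{t,2}\ls R^{3/5}.
\end{equation}
\end{prop}
\begin{proof}
By Lemma \ref{sphere}, $\cL$ does not raise the degree. Hence $\|\cL\xi\|_{t,n}\ls\|\xi\|_{t,n+1}+\|\xi_t\|_{t,n}$ uniformly in $t$, and the degrees $l>L$ satisfy a closed system.

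For these degrees take $\xi_{tt}$ as the unknown, and recover $\xi_t$ and $\xi$ with $\mathcal Jf(t)=-\int_t^\infty f(s)\,ds$. We have
\[
\sup_{l>L}(1+l)^be^{-\nu l\tau}\ls\tau^{-b}e^{-\nu L\tau/2}.
\]
So for $0\le b<1$, in the norms $\sup_tR^{-3/5}\|\cdot\|_{t,n}$, the operator $\mathcal J$ gains $b$ derivatives and has norm $O(L^{b-1})$. Use this once with $b=\frac12$ for $\xi_t$, and twice with $b=\frac34$ for $\xi$. For a large fixed $L$, a Neumann series solves the system and gives \eqref{xibound} for these degrees.

We then treat $l=L,L-1,\dots,0$ in turn. On each of the three subspaces of $\cV_l$ the equation is
\[
(\partial_t-1)^2x=nx+g,\qquad n\in\{-l,1,l+1\},
\]
except on $\cH_0$, where it is $x''-x'=g$. The source $g$ comes from $\beta$ and from higher degrees, so $|g|\ls e^{-(3/5+\nu l)t}$. Since $\nu$ is transcendental, no characteristic root has real part $-(3/5+\nu l)$. Invert each first-order factor by integrating from $+\infty$ if the real part of its root exceeds this number, and from $t_0$ otherwise. This gives $|x|+|x'|+|x''|\ls e^{-(3/5+\nu l)t}$.
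\end{proof}

We call a function $f(t,\om)$ \emph{negligible} if it can be written as $f=f^0+f^1$ with
\begin{equation}\label{negl}
R^{-1}\|f^0\|_{t,2}+\|f^1\|_{t,3}+R^2\|\partial_tf^1\|_{t,2}\ls R^{5/8}.
\end{equation}
Fix a smooth cutoff $\chi_0(t)$, equal to $0$ for $t\le t_0+1$ and to $1$ for $t\ge t_0+2$.

\begin{prop}\label{fast}
Let $f$ be negligible on $t\ge t_0+1$. The solution of $(\mu+\cK)\beta=\chi_0\Pi^\perp f$ that vanishes for $t\le t_0+1$ satisfies $\|\beta\|_{t,2}\ls R^{3/5+\delta}$.
\end{prop}
\begin{proof}
Unlabelled norms are those of $\Pi^\perp L^2(\sigma)$.

\emph{Step 1: constant $\mu$.} Let $\mathsf A$ be the Stokes operator on $\R^3$ and $\tr$ the trace on $\Sp$. Then $k(\vt)=\tr e^{-\vt\mathsf A}\tr^*$, and its Laplace transform is $\hat k(p)=\tr(p+\mathsf A)^{-1}\tr^*$. In particular $p\hat k(p)$ increases with $p>0$. By Lemma \ref{kdecay},
\[
0\le\cS-\hat k(p)\ls(p+\sqrt p)j^{-2}\quad\text{on }\cH_j .
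\]
So there is a small $c_1>0$ such that $\hat k(p)\gtrsim1/j$ for $p\le c_1j$. By monotonicity, $\hat k(p)\gtrsim1/p$ for $p\ge c_1j$. In both cases, uniformly in $j\ge1$ and $\mu>0$,
\begin{equation}\label{symbol}
0\le(\mu+\hat k(p))^{-1}-(\mu+\cS)^{-1}\ls p+\sqrt p .
\end{equation}

Define $\mathsf A_\mu=\mathsf A+\mu^{-1}\tr^*\tr$ as a sum of quadratic forms, and let $\varpi(\vt)=\mu^{-2}\tr e^{-\vt\mathsf A_\mu}\tr^*$. The operators $\varpi(\vt)$ are nonnegative and decrease with $\vt$. The resolvent identity gives $(\mu+\hat k)^{-1}=\mu^{-1}-\hat\varpi$. Thus the equation $\mu x+k*x=g$ in the fast time is solved by
\begin{equation}\label{resolvent}
x(T)=(\mu+\cS)^{-1}g(T)+\int_0^\infty\varpi(\vt)\big(g(T)-g(T-\vt)\big)\,d\vt .
\end{equation}
By monotonicity, $\vt\varpi(\vt)\ls\hat\varpi(0)-\hat\varpi(1/\vt)$. This difference is at most $1/\mu$, and it is also controlled by \eqref{symbol}. The trace inequality $\|\tr w\|^2\ls\|w\|_{L^2}\|\nabla w\|_{L^2}$ gives a third bound. Altogether
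\[
\|\varpi(\vt)\|\ls\min\big(\mu^{-2}\vt^{-\frac12},\ \mu^{-1}\vt^{-1},\ \vt^{-2}+\vt^{-\frac32}\big),
\]
and therefore
\begin{equation}\label{varpi}
\int_0^1(\mu+\vt)\|\varpi\|\,d\vt\ls\log\frac1\mu,\qquad\int_1^\infty\|\varpi\|\,d\vt\ls1 .
\end{equation}

\emph{Step 2: weights and variable $\mu$.} Put
\[
\Theta(t)=\sum_j(1+j)^{7/4}e^{(0.61+\nu j)t}\Pi_j,\qquad x=\Theta\beta .
\]
By Lemma \ref{kdecay}, $x$ solves a Volterra equation with a kernel of size $\vt^{-1/2}$. So it exists, is unique, and $x_*(t)=\sup_{s\le t}\|x(s)\|$ is finite. Write this equation as
\[
\mu x+k*x=\Theta\chi_0\Pi^\perp f+\int\kappa_{t,s}\,k\,\big(1-e^{(0.61+\nu j)(t-s)}\big)x(s)\,dT(s)+\int(1-\kappa_{t,s})\,k\,x(s)\,dT(s).
\]
By Lemma \ref{kdecay}, the kernel of the first integral has norm $O(R^2(1+\vt)^{-1/2})$ and is supported in $\vt\ls R^{-2/3}$. That integral is therefore $O(R^{5/3}x_*)$. The second integral involves only $\vt\gtrsim R^{-2/3}$. It is $O(R^{1/3}x_*)$, and remains so after applying $j$ or $\partial_T$. With \eqref{negl}, the right-hand side equals $g^0+g^1$, where
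\[
R^{-1}\|g^0\|+\|jg^1\|+\|\partial_Tg^1\|\ls R^\delta(1+x_*).
\]

Fix $t$. Apply \eqref{resolvent} with the constant $\mu(t)$ and the source $g^0+g^1+(\mu(t)-\mu)x$. At fast lag $\vt$ we have $|\mu(t)-\mu(s)|\ls R^3\vt$ if $\vt\le1$, and $|\mu(t)-\mu(s)|\ls R_0$ always. By \eqref{varpi},
\[
\|x(t)\|\ls(tR^\delta+R_0^\delta)(1+x_*(t)).
\]
For large $t_0$ this yields $x_*\le1$, whence $\|\beta\|_{t,2}\ls R^{0.61-\nu}$.
\end{proof}

\subsection{The fluid driven by a given particle motion}
Before the time $t_1=t_0+3$ the surface is replaced by a thin layer. Set
\[
h=R_0^{100},\qquad I_1=[t_1-h,t_1),\qquad t_*=t_1-\tfrac h2,\qquad\lambda(t)=h\,(e^{t_1-t}-1)_+ .
\]
Fix an even smooth probability density $\varphi(m)$ supported in $\frac13<|m|<\frac23$. The particle equation will be imposed only for $t\ge t_1-h$. The earlier motion serves to prepare the fluid, and the initial data will be taken at time $t_*$.

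The unknown is a complex-valued triple $U=(\alpha(t),\beta(t,\om),Q(t,\om,m))$, with $t\ge t_0$ and $|m|\le1$. We require $Q=0$ if $m=0$ or $t\notin I_1$. Let $\mathcal U$ be the ball $[U]<1$, where
\[
[U]=\sup_t\Big(|\alpha-\alpha_*|+R^{1+2\delta}|\alpha'|+R^{-\frac35}\|\beta\|_{t,2}\Big)+\sup_{t\in I_1,\,m}(t_1-t)^{\frac12}\Big(\|Q\|_{t,3}+\lambda^{-1}\|\partial_mQ\|_{t,2}\Big).
\]
Given $U\in\mathcal U$, define $\xi$ by Proposition \ref{slow} and $X$ by \eqref{ansatz}. The particle with label $(\om,m)$ is placed at
\begin{equation}\label{layer}
\bX=X+\lambda m\om+Y,\qquad Y(t,\om,m)=\int_t^\infty(e^{s-t}-1)Q(s,\om,m)\,ds .
\end{equation}
Then $\bX=X$ if $t\ge t_1$ or $m=0$. Also $Y_{tt}+Y_t=Q$, and for $t<t_1$,
\begin{equation}\label{Ybound}
\|Y\|_{t,3}+\|Y_t\|_{t,3}+\|Y_{tt}\|_{t,2}+\lambda^{-1}\|\partial_mY\|_{t,2}\ls h^{\frac12}.
\end{equation}
We compute $\bX_{tt}$ separately on $t<t_1$ and on $t>t_1$, so that $\|\bX_{tt}^\sharp\|_\A\ls R^{1-\nu}$. The force on the fluid is the measure
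\[
F(t)=-M\iint\bX_{tt}\,\delta_{\bX}\,\varphi\,dm\,d\sigma+\mathsf b\big(t-t_0,\cdot-c(t)\big)\,M\int_{t_0}^{t_*}\!\!\iint\bX_{tt}\,\varphi\,dm\,d\sigma\,ds .
\]
Here $\mathsf b(t,y)$ is a fixed smooth function of integral one, radial in $y$ and supported in $(0,\frac12)\times\{3<|y|<4\}$. The second term has size $R_0$. It cancels the total impulse before $t_*$, which will make the initial velocity integrable.

Let $\chi$ be smooth, supported in $(\frac12,2)$ and equal to $1$ on $[\frac34,\frac32]$. Let $m(t,y)$ be the point of $[-1,1]$ nearest to $(|y|-R)/\lambda$. With $\hat y=y/|y|$ we use the coordinates
\[
\Phi(t,y)=c(t)+y+\chi(|y|/R)\Big(R\,\xi(t,\hat y)+Y\big(t,\hat y,m(t,y)\big)\Big),\qquad J=\det\nabla_y\Phi .
\]
Thus $\Phi(t,(R+\lambda m)\om)=\bX(t,\om,m)$. By Lemma \ref{lift}, \eqref{xibound} and \eqref{Ybound}, the function $\Psi=\Phi-tV-y$ satisfies
\begin{equation}\label{Psi}
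\|\Psi^\sharp\|_\A\ls R,\qquad\|\nabla_{t,y}\Psi^\sharp\|_\A+\|(\nabla_y\Psi)^\sharp\|_\A\ls R^{\frac12}.
\end{equation}
In particular $\|J^\sharp\|_\A\ls1$, and for real $U$ the map $\Phi(t,\cdot)$ is bi-Lipschitz.

For $W=v\circ\Phi$, the Navier-Stokes equations with force $F$ and $v(t_0)=0$ read $W=W_F+\mathcal B(W,W)$, where
\begin{equation}\label{mild}
\begin{aligned}
W_F(t,y)&=\int_{t_0}^t\!\int K\big(t-s,\Phi(t,y)-x\big)F(s,dx)\,ds,\\
\mathcal B(W,W)(t,y)&=-\int_{t_0}^t\!\int\nabla K\big(t-s,\Phi(t,y)-\Phi(s,y')\big):(W\otimes W\,J)(s,y')\,dy'\,ds .
\end{aligned}
\end{equation}
Since $K$ is entire in space, these formulas make sense for complex $U$ once $W_F$ is written as an integral over labels and over $y'=x-c(s)$. We call $t-s$ the \emph{lag}.

\begin{prop}\label{kernel}
Let $t_0\le s\le t$ and $\tau\ge t-s$, $\tau>0$. Put
\[
Z=\Phi^\sharp(t,y)-\Phi^\sharp(s,y'),\qquad d=|(t-s)V+y-y'|,\qquad A=A(r(s,y'))\le R(s)^{-\nu}.
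\]
If $\|Z'\|_\A\le R(s)^\delta(d+\sqrt\tau)$ and $n+2i\le10$, then
\[
\|\partial_\tau^i\nabla^nK(\tau,Z+Z')\|_\A\ls A^{20}(d+\sqrt\tau)^{-3-n-2i}.
\]
\end{prop}
\begin{proof}
Let $r=r(t,y)$ and $r'=r(s,y')$, and call $r_+$ and $r_-$ the larger and the smaller of the two. Put $A_+=A(r_+)\le A$. We claim that for some complex orthogonal matrix $z$,
\begin{equation}\label{frame}
\big|z^{-1}(Z+Z')-\big((t-s)V+y-y'\big)\big|\le\tfrac14d+C\sqrt\tau,\qquad\|Z+Z'\|_\A\ls A(d+\sqrt\tau).
\end{equation}

If $\sqrt\tau\ge1/A_+$, take $z=I$. By \eqref{gauge} and \eqref{Psi}, the quantities $\gamma(r)y-y$, $\gamma(r')y'-y'$, $\Psi^\sharp(t,y)$ and $\Psi^\sharp(s,y')$ have norm in $\A$ at most
\[
C\min(1,r_+)^{1-\nu}\ls1/A_+\le\sqrt\tau .
\]

If $\sqrt\tau<1/A_+$, take $z=\gamma(r_+)$. Integrating \eqref{gauge} gives
\[
r_-|z^{-1}\gamma(r_-)-I|\le r_-\big((r_+/r_-)^\nu-1\big)\le\nu(r_+-r_-),\qquad r_-\|z-\gamma(r_-)\|_\A\ls A_+(r_+-r_-).
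\]
Moreover $r_+-r_-\le|y-y'|+2\tau$. This handles $\gamma(r)y-\gamma(r')y'$. The translation contributes at most $CA_+\tau\ls\sqrt\tau$. The terms from $\Psi$ and $Z'$ contribute at most $CR(s)^{\delta-\nu}(d+\sqrt\tau)$. This proves \eqref{frame} for large $t_0$.

Since $z$ preserves the dot product, Lemma \ref{oseen} applies to $Z+Z'$ at every $(q,\zeta)$. The bound in $\A$ follows from the chain rule in $q$, the embedding $H^1(B)\subset L^4(B)$ and the second part of \eqref{frame}.
\end{proof}

Two further facts will be used repeatedly. If $y'$ runs over a sphere of radius comparable to $R$, and $\vt=\tau/R^2$, then
\begin{equation}\label{surf}
\int(d+\sqrt\tau)^{-3-n}\,d\sigma'\ls R^{-3-n}\vt^{-\frac{1+n}2}(1+\vt)^{-1}.
\end{equation}
Also, for $n\ge1$,
\begin{equation}\label{cancel}
\int\partial_\tau^i\nabla^nK\big(\tau,x-\Phi(s,y')\big)J(s,y')\,dy'=0 .
\end{equation}
For real $x$ and $\Phi$ this is a change of variables. The general case follows by analytic continuation.

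\begin{prop}\label{fluid}
For $U\in\mathcal U$, Picard iteration in \eqref{mild} converges to a solution $W$. With $w(t,y)=(1+|y+(t-t_0)V|+\sqrt{t-t_0})^{-1}$, it satisfies
\begin{align}
\|W^\sharp(t,y)\|_\A&\ls R_0^\delta\,w(t,y)\big(1+r(t,y)^{-2\delta}\big),\label{Wsup}\\
\|W^\sharp(t,y)-W^\sharp(t,\tilde y)\|_\A&\ls R^{-2\delta}\min\big(1,|y-\tilde y|/R\big)^{\frac12},\label{Whol}\\
\|(\nabla_yW)^\sharp(t,y)\|_\A&\ls R^{-2}\log(1/\lambda(t))\qquad\text{for }t\in I_1.\label{Wlip}
\end{align}
\end{prop}
\begin{proof}
We apply Proposition \ref{kernel} with $\tau=t-s$. By \eqref{surf}, and directly when $|y|\ge8R$, the particles at lags $\tau\le1$ contribute at most $CR^{1-\delta}/r$ to $W_F^\sharp$. For $\tau\ge1$ we use $(d+\sqrt\tau)^{-3}\ls(1+s-t_0)w(t,y)$ and integrate against $R(s)^{1-\delta}$. The term with $\mathsf b$ contributes at most $CR_0w$. Since $r\ge2R$ and $\min(1,1/r)\ls(1+t-t_0)w$, the function $W_F$ satisfies \eqref{Wsup}.

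In $\mathcal B$ we have $A^{20}(1+r(s,y')^{-2\delta})^2\ls1+|y'|^{-5\delta}$, and
\[
\int_{t_0}^t\!\int(d+\sqrt\tau)^{-4}\,w(s,y')^2\big(1+|y'|^{-5\delta}\big)\,dy'\,ds\ls w(t,y).
\]
Indeed, without the singular factor this is the convolution of the powers $-4$ and $-2$ in parabolic dimension $5$. The singular factor is absorbed by H\"older's inequality on unit space-time cubes, since it is uniformly locally in $L^6$ and the kernel is locally in $L^{6/5}$. So $\mathcal B$ is bounded for the weight $w(1+r^{-2\delta})$. As $R_0^\delta$ is small, the iteration converges and \eqref{Wsup} holds.

For \eqref{Whol} we may assume $d_0=|y-\tilde y|\le R$. The lags $\tau\le d_0^2$ contribute $O(R^{-1-\delta}d_0)$ to each of the two values. The contribution of the other lags has $y$-gradient at most
\[
CR^{-1-\delta}\log(2R/d_0)+CR^{-5\delta}\big(t+\log(1/d_0)\big).
\]
These two bounds give \eqref{Whol}.

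Let $t\in I_1$. At times $s\le t$ the label measure has density at most $C/(R^2\lambda(t))$ in $y'$. With \eqref{surf},
\[
\|(\nabla_yW_F)^\sharp\|_\A\ls R^{-1-\delta}\int_0^3\min\Big(\frac1\tau,\frac1{\lambda(t)\sqrt\tau}\Big)\,d\tau\ls R^{-2}\log\frac1{\lambda(t)} .
\]
In the lift of $\nabla_y\mathcal B$, \eqref{cancel} allows us to subtract $(W\otimes W)^\sharp(s,y)$. Then \eqref{Whol} gives the bound $CR^{-1}\int_0^3\tau^{-3/4}d\tau$. This proves \eqref{Wlip}.
\end{proof}

\subsection{The equation on the surface}
We now compute the defect in the particle equation,
\[
\mathcal E(t,\om)=X_{tt}+X_t-W(t,R\om).
\]

\begin{prop}\label{trace}
For $U\in\mathcal U$ and $t\ge t_0+1$,
\begin{equation}\label{defect}
\mathcal E=V-a(t)+\frac{M\alpha}{6\pi}+M(\mu+\cK)\beta+Mf ,
\end{equation}
where $f$ is negligible, $a(t)\in\C^3$, $|a|\ls R_0^\delta$ and $|a'|\ls R^{-1-\delta}$.
\end{prop}
\begin{proof}
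Write $\tau=t-s$ and $\vt=\tau/R^2$. We first record a criterion. An integral $\int_{s<t}H(t,s,\om)\,ds$ is negligible if
\begin{equation}\label{crit}
\|H\|_{t,2}+\bvt\,\|H\|_{t,3}+\bvt R^2\|\partial_tH\|_{t,2}\ls R^{-2}b(\vt),\qquad\int_0^\infty\frac{b(\vt)}{R+\bvt}\,d\vt\ls R^{5/8}.
\end{equation}
To see this, take $f^0=\int\kappa(\vt/R)H\,ds$ in \eqref{negl}.

We check \eqref{crit} as follows. We apply $\Omega_i$ or $\partial_t$ with $s$ and the source point fixed, lift the result, and use Lemma \ref{lift} and Proposition \ref{kernel}. We have $\|\Omega_iX\|_{t,2}\ls R^{1-\nu}$ and $\|X_t\|_{t,2}\ls1$. So $\Omega_i$ multiplies a kernel bound by at most $R^{-\nu}\vt^{-1/2}$, and $R^2\partial_t$ multiplies it by at most $\bvt^{-1}$. Derivatives of $\kappa_{t,s}$ cost less.

Put $g(t,\om')=R(\alpha+\om')$, and introduce the \emph{frozen} integral
\[
-M\cS_\xi(\alpha+\om)=-M\int_{-\infty}^t\!\int K\big(\tau,X(t,\om)-X(t,\om')\big)g(t,\om')\,d\sigma'\,ds .
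\]
We split $W_F$, $\mathcal B(W,W)$ and the frozen integral into \emph{short} and \emph{long} parts by means of $\kappa_{t,s}$ and $1-\kappa_{t,s}$. Short parts are supported in $\vt\le R^{-2/3}$. The force $\mathsf b$ enters only the long part. We obtain
\begin{equation}\label{split}
W(t,R\om)=-M\Big(\frac\alpha{6\pi}+C_\alpha\xi-\cS N'\xi+\cK\eta\Big)+\sum_{i=1}^6\mathcal R_i ,
\end{equation}
with the following six remainders.

\emph{1. Long lags.} Let $\mathcal R_1$ be the long part of $W_F+\mathcal B(W,W)$ minus the long part of the frozen integral. Put $a=\int\mathcal R_1\,d\sigma$. The bounds used for \eqref{Wsup} give $|a|\ls R_0^\delta$. Integrating the kernel bounds over $\tau\gtrsim R^{4/3}$ gives
\[
\|\Omega_i\mathcal R_1\|_{t,2}\ls R\big(R^{1-\delta}R^{-\frac43}+tR^{-5\delta}\big)\ls R^{\frac23-\delta},\qquad
\|\partial_t\mathcal R_1\|_{t,2}\ls R^{1-\delta}R^{-2}+R^{-5\delta}R^{-\frac23}.
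\]
In each estimate the first term comes from the surface integrals, and the second covers $\mathcal B$ and the lags $\tau\ge1$. So $|a'|\ls R^{-1-\delta}$, and $\mathcal R_1-a$ is negligible with $f^0=0$.

\emph{2. The convection term.} Let $\mathcal R_2$ be the short part of $\mathcal B(W,W)$. By \eqref{cancel} we may subtract $(W\otimes W)^\sharp(s,R\om)$ in the lifted integrand, also after differentiating. Then \eqref{Whol} gives \eqref{crit} with
\[
b=R^{1-5\delta}\vt^{-\frac12}\bvt^{\frac14},\qquad\int_0^{R^{-2/3}}\frac{b\,d\vt}{R+\bvt}\ls R^{1-5\delta}\big(R^{-\frac14}+R^{-\frac13}\big)\ls R^{5/8}.
\]

\emph{3. The thickness of the layer.} Let $\mathcal R_3$ be the change in the short part of $W_F$ when $\bX$ is replaced by $X$. It vanishes for $t\ge t_1+1$. The lifted positions and accelerations change by $O(h^{1/2})$. For $\tau\le h^{1/2}$ we bound the two integrals separately, and for $\tau\ge h^{1/2}$ we use the mean value theorem. This gives $\|\mathcal R_3\|_{t,2}\ls R_0^{-3}h^{1/4}$. So $\mathcal R_3$ is negligible with $f^1=0$.

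\emph{4. The main force.} Let $\mathcal R_4=\int H\,ds$, where
\[
H=-M\kappa_{t,s}\int\Big[K\big(\tau,X(t,\om)-X(s,\om')\big)g(s,\om')-K\big(\tau,X(t,\om)-X(t,\om')\big)g(t,\om')\Big]d\sigma' .
\]
Lift $\om'$ at time $s$ in the first term and at time $t$ in the second. By Lemma \ref{lift},
\[
\|X^\sharp(t,\om')-X^\sharp(s,\om')\|_\A\ls\tau,\qquad\|g^\sharp(t,\om')-g^\sharp(s,\om')\|_\A\ls R^{-2\delta}\tau .
\]
The mean value theorem and \eqref{surf} bound $H$ by $CR^{-2}b$, with
\begin{equation}\label{b4}
b=R^{1-3\delta}(1+\vt)^{-\frac12},\qquad\int_0^{R^{-2/3}}\frac{b\,d\vt}{R+\bvt}\ls R^{\frac23-3\delta}.
\end{equation}
The derivative $\Omega_i$, and $\partial_t$ acting on $\tau$, preserve the form of the difference. The terms in which $\partial_t$ falls on $X$ or $g$ are bounded one by one. They contribute at most
\[
CR^{-2}R^{1-3\delta}(\vt^{-1}+\vt^{-\frac12})(1+\vt)^{-1}
\]
to $R^2\partial_tH$. Thus \eqref{crit} holds.

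\emph{5. The force $R\eta$.} Put $\tilde\tau=R(s)^2(T(t)-T(s))=\frac12(e^{2\tau}-1)$. By the scaling of $K$, the short contribution of $R\eta$ to $W_F$ is $-M\cK\eta+\mathcal R_5$, where $\mathcal R_5=\int H\,ds$ and
\[
H=-M\kappa_{t,s}R(s)\int\Big[K\big(\tau,X(t,\om)-X(s,\om')\big)-K\big(\tilde\tau,R(s)(\om-\om')\big)\Big]\eta(s,\om')\,d\sigma' .
\]
Since $\sqrt\tau\le R^{2/3}$, the lifts of the two spatial arguments differ by at most
\[
C\tau+CR^{\frac85-\nu}|\om-\om'|\ls R^{\frac35-\nu}(d+\sqrt\tau).
\]
Their $\Omega_i$-derivatives differ by $O(R^{8/5})$. Both $\tilde\tau/\tau$ and $\partial_t\tilde\tau$ equal $1+O(\tau)$. When $R^2\partial_t$ falls on $X$ we do not use the difference, since the kernel bound is then multiplied by $R\vt^{-1/2}$. As $\|\eta\|_{s,2}\ls R^{3/5}$, \eqref{crit} holds with
\begin{equation}\label{b5}
b=R^{\frac65-\delta}\vt^{-\frac12}(1+\vt)^{-1},\qquad\int_0^\infty\frac{b\,d\vt}{R+\bvt}\ls R^{\frac7{10}-\delta}.
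\end{equation}
No derivative falls on $\eta$.

\emph{6. The quadratic part of the frozen integral.} Put $\Xi=R(\xi(t,\om)-\xi(t,\om'))$. By Taylor's formula and Lemma \ref{sphere}, the frozen integral equals $-M(\frac\alpha{6\pi}+C_\alpha\xi-\cS N'\xi)+\mathcal R_6$, where
\[
\mathcal R_6=-M\int_{-\infty}^t\!\int\!\!\int_0^1(1-\theta)\,\nabla^2K\big(\tau,R(\om-\om')+\theta\Xi\big)[\Xi,\Xi]\,g(t,\om')\,d\theta\,d\sigma'\,ds .
\]
Apply Proposition \ref{kernel} with both points at time $t$. We have $\|\Xi^\sharp\|_\A\ls R^{3/5-\nu}d$, and the lifts of $\Omega_i\Xi$ and $\partial_t\Xi$ are $O(R^{8/5})$. So \eqref{crit} holds with the function $b$ of \eqref{b5}.

\emph{7. Conclusion.} Put $\psi=\cL\xi$. Then $\eta=\psi+\beta$ and $C_\alpha\xi-\cS N'\xi=-\cS\psi$. By \eqref{acc} and \eqref{split}, it remains to show that
\[
c''+c'-V,\qquad R(\psi+\xi_t-\xi),\qquad(\cK-\cS)\psi
\]
are negligible.

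The first is independent of $\om$, has size $R$, and has derivative $O(R^{-2\delta})$. By \eqref{xibound}, both $\psi$ and $\xi_t-\xi$ are $O(R^{3/5})$ in $\|\cdot\|_{t,5/2}$, and their time derivatives are $O(R^{-1/2})$ in $\|\cdot\|_{t,3/2}$. Splitting the second term with the multiplier $e^{-\sqrt R\,l}$ therefore gives \eqref{negl}.

For the third term write
\[
(\cK-\cS)\psi=\int\kappa_{t,s}\,k\,\big(\psi(s)-\psi(t)\big)\,dT(s)-\Big(\cS-\int\kappa_{t,s}\,k\,dT(s)\Big)\psi(t).
\]
We have $\|\psi(s)-\psi(t)\|_{s,3/2}\ls R^{3/2}\vt$. By \eqref{ksmooth}, the first integral satisfies \eqref{crit} with the function $b$ of \eqref{b4}. The operator in parentheses involves only $\vt\gtrsim R^{-2/3}$. By \eqref{ksmooth}, it and its time derivative are smoothing, with norm $O(R^{1/3-\delta})$. So the last term is negligible too.
\end{proof}

\begin{prop}\label{fixed}
For large $t_0$ there is a real $U\in\mathcal U$ such that $v=W\circ\Phi^{-1}$ satisfies
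\begin{equation}\label{newton}
\bX_{tt}+\bX_t=v(t,\bX)\qquad\text{for }t\ge t_1-h,\ t\ne t_1 .
\end{equation}
Moreover, for $m$ near $\supp\varphi$, the maps $\bX$ and $\bX_t$ are $C^\infty$ in $(\om,m)$, uniformly in $t\in I_1$.
\end{prop}
\begin{proof}
With $a$ and $f$ from Proposition \ref{trace}, define $\mathcal TU=(\tilde\alpha,\tilde\beta,\tilde Q)$ by
\begin{align*}
\tilde\alpha&=-\frac{6\pi}M(V-\chi_0a),\\
\tilde\beta&=-(\mu+\cK)^{-1}\chi_0\Pi^\perp f-\om\int(\eta+\xi_t-\xi)\cdot\big(N(\xi)-\om'\big)\,d\sigma',\\
\tilde Q&=W\big(t,(R+\lambda m)\om\big)-W(t,R\om)\qquad(t\in I_1).
\end{align*}
Propositions \ref{fast} and \ref{trace} control $\tilde\alpha$ and the first term of $\tilde\beta$. The second term of $\tilde\beta$ is $O(R^{6/5-\nu})$ in $\|\cdot\|_{t,2}$. By \eqref{Wlip} and $\lambda\ge(t_1-t)^2$ on $I_1$, the function $\tilde Q$ contributes $O(R_0^{-2}h^{1/2}\log\frac1h)$ to $[\mathcal TU]$. Hence
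\[
[\mathcal TU]\ls R_0^\delta\qquad\text{for all }U\in\mathcal U .
\]
The map $\mathcal T$ is holomorphic, because it is built from multilinear operations, dominated integrals with entire kernels, and uniformly convergent iterations. It preserves real triples. By Lemma \ref{EHlem} it has a unique fixed point, which is real.

At the fixed point, $v$ is a mild solution of the Navier-Stokes equations with force $F$, and it is bounded on bounded time intervals. It is continuous, since the integrals \eqref{mild} converge locally uniformly at small lags.

For $t\ge t_0+2$, \eqref{defect} gives $\Pi^\perp\mathcal E=0$. So $\mathcal E$ is a multiple of $\om$. We show that this multiple is zero. By \eqref{sloweq}, $\Pi_0\beta=\Pi_0(\eta+\xi_t-\xi)$. The definition of $\tilde\beta$ then gives $\int(\eta+\xi_t-\xi)\cdot N(\xi)\,d\sigma=0$. Constant vectors and the divergence-free field $v$ have no flux through the surface. By \eqref{acc}, $\int\mathcal E\cdot N(\xi)\,d\sigma=0$. Since $\int\om\cdot N(\xi)\,d\sigma$ is close to $1$, we get $\mathcal E=0$.

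On $I_1$ we have $\lambda''+\lambda'=0$ and $Y_{tt}+Y_t=Q=v(t,\bX)-v(t,X)$. This proves \eqref{newton}.

Analyticity in $\om$ is contained in the norms. For smoothness in $m$, choose $\varsigma\in C_c^\infty(\{0<|m|<1\})$ equal to $1$ near $\supp\varphi$, and let $m_\theta=m+\theta\varsigma(m)$. Modify the construction by replacing
\[
Y\ \text{ with }\ Y+\theta\lambda\varsigma(m)\om,\qquad\varphi\ \text{ with }\ \varphi_\theta=\varphi(m_\theta)\,\partial_mm_\theta .
\]
The estimates above use only \eqref{Ybound}, the vanishing of $Y$ at $m=0$, and the fact that the weight is bounded with integral one. So the fixed point is a holomorphic function of the parameter $|\theta|<h$ in $Y$ and of the weight in $L^\infty$. Since $\theta\mapsto\varphi_\theta$ is smooth, the fixed point $U_\theta$ is $C^\infty$ in real $\theta$.

The triple $(\alpha,\beta,Q(t,\om,m_\theta))$ describes the original particles with new labels. It produces the same $X$ and $F$. By uniqueness of bounded mild solutions it produces the same $v$, and hence the same $a$ and $f$. So it is a fixed point of the modified map, and it equals $U_\theta$. Thus $Q$ is $C^\infty$ in $m$ where $\varsigma=1$, and all its derivatives are $O((t_1-t)^{-1/2})$. Now use \eqref{layer}.
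\end{proof}

\noindent\textit{\textbf{Proof of Theorem \ref{Th1}.}}
Take the fixed point of Proposition \ref{fixed}. For $t\ge t_1-h$ let $\rho(t)$ be the image of $M\varphi\,dm\,d\sigma$ under $\bX(t)$, and set $u(t,\bX)=\bX_t$, using the right derivative at $t_1$. This is well defined: $\Phi(t,\cdot)$ is injective, and $\bX$ does not depend on $m$ for $t\ge t_1$. By \eqref{newton}, $F=\rho(u-v)$. So \eqref{ENS} holds on each side of $t_1$, and so does \eqref{entropy}, with equality.

At time $t_1$ the particles with a given label $\om$ meet at $X(t_1,\om)$. They arrive with velocities $X_t-hm\om$ and leave with velocity $X_t$. Since $\varphi$ is even, $X_t$ is their mean velocity. Hence $\rho$ and $\rho u$ are weakly continuous at $t_1$, and \eqref{ENS} holds across $t_1$. Jensen's inequality gives \eqref{entropy}. By \eqref{ansatz} and \eqref{xibound}, $X(t,\cdot)$ is an analytic embedding, and for $t\ge t_1$ the surface density is $M/(4\pi R^2|N(\xi)|)$. In particular $\rho(t)$ never charges a set of zero capacity.

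For the real solution, $|\bX_t-V|+|\bX_{tt}|\ls R$. Therefore the total variation of $F(t)$ and $\|F(t)\|_{\dot H^{-1}}^2$ are both $O(R)$. The Picard iterates for $v$ are uniformly bounded on bounded time intervals, and $\|\nabla K(\tau)\|_{L^1}\ls\tau^{-1/2}$. By Gronwall's inequality they are also bounded in $L^2$ there. So $v\otimes v\in L^2_{\rm loc}L^2$. Consequently $v\in C_tL^2\cap L^2_{\rm loc}H^1$, and $v$ satisfies the energy identity. In particular
\begin{equation}\label{vener}
\frac d{dt}\|v\|_{L^2}^2+\|\nabla v\|_{L^2}^2\le CR,\qquad\|v\|_{L^2}^2\ls R_0 .
\end{equation}
The energy identity for $v$ and \eqref{entropy} with $S(u)=|u|^2$ give \eqref{EI}.

For $t\in I_1$, the map $\bX(t)$ is smooth and bi-Lipschitz near $\Sp\times\supp\varphi$. So $\rho(t)\in C_c^\infty$, and $u$ is smooth near $\supp\rho$. We extend $u$ with a cutoff. The bounded finite-energy field $v$ then solves the Navier-Stokes equations with the force $\rho u-\rho v$, whose coefficients are smooth in $x$. Parabolic regularity gives $v(t)\in H^\infty$ for $t_1-h<t<t_1$, and the solution is classical there.

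We check that $v(t_*)\in L^1$. The nonlinear part is integrable because $v\otimes v\in L^\infty_tL^1$. On $[t_0,t_*]$ the force has compact support and total integral zero. Also $K(\tau,x-x')-K(1,x)=O(|x|^{-4})$ as $|x|\to\infty$, for bounded $\tau$ and $x'$. So the linear part is bounded and $O(|x|^{-4})$.

Take $t_*$ as the new origin of time, put $T_*=h/2$, and choose $t_0$ large in terms of $\varepsilon$. This gives the assertions on the data, part (1), and the bound on $u-V$. By \eqref{newton}, $v(t,X)\to V$. Finally, the total variation of $F$ is integrable in time, and \eqref{vener} holds. So the Fourier splitting argument of Proposition \ref{rates} below applies to $\|v\|_{L^2}^2+2CR$ in place of $E$. It gives $\|v(t)\|_{L^2}\le C(1+t)^{-3/4}$, and \eqref{nodecay} follows. \qed

\section{Optimal decay rates without smallness}\label{Sec4}
This section uses Schonbek's Fourier splitting method \cite{S85}. The drag is estimated through the dissipation, as in \cite{HK,HTZ}. From now on $\xi$ is the Fourier variable, and constants may depend on the solution. The measure $F=\rho(u-v)$ has total variation $\|F\|\le(MD)^{1/2}$. With $\mathbb P(\xi)=I-\xi\otimes\xi/|\xi|^2$,
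\begin{equation}\label{duh}
\hat v(t,\xi)=e^{-t|\xi|^2}\hat v_0+\int_0^te^{-(t-s)|\xi|^2}\,\mathbb P(\xi)\big(\hat F-\widehat{v\cdot\nabla v}\big)(s,\xi)\,ds .
\end{equation}
By the definition of $\Lambda$,
\begin{equation}\label{coerc}
\int|u|^2\,d\rho\le2(1+\Lambda)D .
\end{equation}

\begin{prop}\label{fluiddecay}
Every finite-energy solution satisfies $\|v(t)\|_{L^2}\to0$.
\end{prop}
\begin{proof}
We have $\|F\|+\|v\cdot\nabla v\|_{L^1}\le CD^{1/2}$. So \eqref{duh} gives
\[
\|e^\Delta v(t)\|_{L^2}\le\|e^{t\Delta}v_0\|_{L^2}+C\int_0^t(1+t-s)^{-\frac34}D(s)^{\frac12}\,ds .
\]
The last term is a convolution of two $L^2$ functions, so the right-hand side tends to zero. Also $\|v-e^\Delta v\|_{L^2}^2\le D$. Hence $\int_{t-1}^t\|v\|_{L^2}^2\,ds\to0$. Now average the second inequality of \eqref{EI} over $s\in(t-1,t)$, and use $\int(u-v)\cdot v\,d\rho\le(ED)^{1/2}$.
\end{proof}

\begin{prop}\label{rates}
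If $v_0\in L^1$ and $\Lambda(t)=o(t)$, then $E(t)\le C(1+t)^{-3/2}$ and $\int_0^\infty\|F\|\,dt<\infty$.
\end{prop}
\begin{proof}
For large $t$, \eqref{coerc} and Plancherel's theorem give
\[
D\ge\frac4t\int|u|^2\,d\rho,\qquad D\ge\frac4t\Big(\|v\|_{L^2}^2-\int_{|\xi|^2\le4/t}|\hat v|^2\,d\xi\Big).
\]
By \eqref{EI} and \eqref{duh}, in the sense of distributions,
\[
\frac d{dt}(t^4E)\le4t^3\int_{|\xi|^2\le4/t}|\hat v|^2\,d\xi\le Ct^{\frac32}\Big(1+\int_0^t\|F\|\,ds+t^{-\frac12}\int_0^tE\,ds\Big)^2 .
\]
Moreover $\int_t^{2t}\|F\|\,ds\le C(tE(t))^{1/2}$ for a.e.\ $t$. So if $E\le C(1+t)^{-p}$ with $0\le p\ne1$, then
\[
E\le C(1+t)^{-\min(p+\frac12,\,\frac32)}.
\]
Apply this with $p=0,\frac12,\frac34,\frac54$ in turn. The bound on $\int\|F\|$ follows by summing over dyadic intervals.
\end{proof}

\noindent\textit{\textbf{Proof of Theorem \ref{Th2}.}}
The first assertion is Proposition \ref{fluiddecay}. Suppose $E$ does not tend to zero. Then \eqref{EI}, Proposition \ref{fluiddecay} and \eqref{coerc} give $D\ge c/(1+\Lambda)$ for a.e.\ large $t$. Hence $(1+\Lambda)^{-1}$ is integrable. This proves (1).

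The upper bound in (2) is Proposition \ref{rates}. It implies $\int u\,d\rho(t)\to0$, so the total integral of $F$ over space and time equals $\int u_0\,d\rho_0$. Also $\hat v_0(0)=0$ and $\int_0^\infty\|v\|_{L^2}^2\,dt<\infty$. By dominated convergence in \eqref{duh}, for each $\xi\ne0$,
\[
\hat v\big(t,\xi/\sqrt t\big)\longrightarrow(2\pi)^{-\frac32}e^{-|\xi|^2}\,\mathbb P(\xi)\int u_0\,d\rho_0 .
\]
Since $t^{3/2}\|v(t)\|_{L^2}^2=\int|\hat v(t,\xi/\sqrt t)|^2\,d\xi$, Fatou's lemma gives the lower bound in \eqref{optimal}. \qed

\end{document}
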